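\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The exterior derivative on pseudoconvex domains]{Estimates for the exterior derivative on pseudoconvex domains: the sharp loss above the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega$ be a bounded pseudoconvex domain in $\C^{n}$, with no assumption on its boundary, and let $\delta$ be the boundary distance. Closed forms of degree $k>n$ on $\Omega$ are exact. We find the Euclidean $L^{2}$--estimate that goes with this fact. Every closed $k$--form in $L^{2}$ has a primitive $v$ with $\delta^{s}v\in L^{2}$, where $s=\lfloor n-k/2\rfloor$, and the bound depends only on $n$ and the diameter of $\Omega$. For every $k$ with $n<k\leq 2n-2$, no smaller exponent will do. In particular, H\"{o}rmander's theorem carries over from $\dbar$ to $d$ exactly in the top two degrees. The estimate comes from a weighted estimate on K\"{a}hler manifolds in which the loss is the product of the $s$ largest Levi eigenvalues of the weight, and in which the curvature of the metric does not appear.
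\end{abstract}

\maketitle

\section{Introduction}

On a pseudoconvex domain $\Omega$ in $\C^{n}$, the Dolbeault cohomology vanishes in bidegree $(p,q)$ for $q\geq 1$, and the de Rham cohomology vanishes in degree $k$ for $k>n$ (\cite{Serre53, AndreottiFrankel59}). When $\Omega$ is bounded, the first statement has a well known quantitative form. By H\"{o}rmander's theorem (\cite{Hormander65}), $\dbar$ can be solved in $L^{2}(\Omega)$ with a bound that involves only the diameter of $\Omega$, however rough the boundary may be.

What is the quantitative form of the second statement? For \emph{complete} K\"{a}hler metrics with a suitable potential, the $L^{2}$--cohomology vanishes above the middle degree (\cite{DonnellyFefferman83, OhsawaTakegoshi88, Gromov91}). Demailly's method for passing from a complete metric to an incomplete one (\cite{Demailly82}) uses that the norm of an $(n,q)$--form decreases when the metric grows. This is false for general $k$--forms, so the method does not reach the Euclidean norm. Estimates for $d$ in that norm are known under real convexity assumptions (\cite{GueriniSavo04, Savo11, JiLiuYu14}). Dispensing with such assumptions is considered difficult, already for the Maxwell operator; see \cite{FerraressoMarletta26}, section 4, and \cite{ChakradharNicolleGuerini26} for results on convex domains with holes. One can also follow Serre's proof, and remove the components of a closed $k$--form one bidegree at a time with H\"{o}rmander's theorem. Each step then differentiates the solution found in the previous one, which costs a power of the boundary distance $\delta$. The total loss is about $2n-k$ powers. As far as we know, it was not known how much of this loss is real, or whether there is any.

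We show that the true loss is
\begin{equation}\label{s}
s=\Big\lfloor \frac{2n-k}{2}\Big\rfloor
\end{equation}
powers of $\delta$. That is, on every bounded pseudoconvex domain, a closed $k$--form $u$ with $k>n$ has a primitive $v$ with $\|\delta^{s}v\|\leq C_{n}(\operatorname{diam}\Omega)^{s+1}\|u\|$ (Theorem \ref{domains}). Whenever $s\geq 1$, there is a domain and a closed form $u\in L^{2}$ such that no primitive satisfies $\delta^{\sigma}v\in L^{2}$ for any $\sigma<s$ (Theorem \ref{sharp}). Consequently, above the middle degree, pseudoconvexity guarantees closed range for $d$, or a lower bound for the Hodge Laplacian on exact forms in terms of the diameter, if and only if $k\geq 2n-1$ (Corollary \ref{toptwo}).

The proof does not split forms into bidegrees. We join the Euclidean metric $g$ to a complete metric by the ray $g+th$, where $h$ is the Levi form of the weight, and we follow the norm of the minimal solution of $dv=u$ as $t$ decreases to zero. The derivative of this norm is, up to a constant factor, the curvature term in the Akizuki--Nakano inequality. This term has no sign. But it is bounded by the energy of the minimal solution, that is, by the norm of $u$, and the bound goes in the direction we need. Thus only $u$ has to be converted from one metric to the other, and that conversion produces the exponent \eqref{s}.\footnote{Differentiating a minimal $L^{2}$--norm along a deformation is a device familiar from \cite{BerndtssonLempert16}. There the weight is deformed. Here the weight is fixed, and the metric is deformed.}

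\section{Preliminaries and notation}\label{pre}

Let $X$ be a complex manifold of dimension $n$, with complex structure $J$. We view Hermitian metrics as $J$--invariant symmetric tensors on the real tangent bundle. For a smooth real function $\varphi$, the Levi form is the symmetric tensor $h_{\varphi}(V,W)=i\partial\dbar\varphi(V,JW)$. If $\nabla^{2}$ is the Hessian of any K\"{a}hler metric, and $S^{J}=S(J\cdot,J\cdot)$, then
\begin{equation}\label{levi}
h_{\varphi}=\tfrac{1}{2}\left(\nabla^{2}\varphi+(\nabla^{2}\varphi)^{J}\right).
\end{equation}
For example, the Levi form of $|z|^{2}/2$ is the Euclidean metric.

Forms are complex valued. Given a metric $g$ and a weight $\varphi$, we use the norm $\|v\|^{2}=\int_{X}|v|_{g}^{2}e^{-\varphi}dV_{g}$. The operator $d$ acts in the sense of distributions and has its maximal domain, and $d^{*}$ is its Hilbert space adjoint. If $g$ is complete, the smooth compactly supported forms are dense in $\dom(d)\cap\dom(d^{*})$ in the graph norm. This follows by cutting off and mollifying, as in \cite{Gaffney54, AndreottiVesentini65}; the weight does not enter the commutators with the cutoff functions.

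We need some linear algebra. Let $e^{1},\hdots,e^{2n}$ be a real orthonormal coframe at a point, let $\varepsilon_{a}$ be exterior multiplication by $e^{a}$, and let $\iota_{a}$ be its adjoint. A symmetric tensor $S$ acts on forms by
\[
M_{g}(S)=\sum_{a,b}S_{ab}\,(\varepsilon_{a}\iota_{b}-\iota_{b}\varepsilon_{a})\;.
\]
If $h$ is $J$--invariant, we can choose the coframe so that $h=\sum_{j=1}^{n}\Lambda_{j}\left((e^{2j-1})^{2}+(e^{2j})^{2}\right)$. We call $\Lambda_{1}\geq\dots\geq\Lambda_{n}$ the eigenvalues of $h$ with respect to $g$. For $A\subseteq\{1,\hdots,2n\}$, let $F(A)$ be the set of those $j$ for which both $2j-1$ and $2j$ belong to $A$, and $E(A)$ the set of those for which neither does. If $|A|=k$, then
\begin{equation}\label{count}
|F(A)|-|E(A)|=k-n\;,\qquad |E(A)|\leq\Big\lfloor\frac{2n-k}{2}\Big\rfloor\;.
\end{equation}
The forms $e^{A}$ are eigenvectors of $M_{g}(h)$:
\begin{equation}\label{diagonal}
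M_{g}(h)\,e^{A}=2\Big(\sum_{j\in F(A)}\Lambda_{j}-\sum_{j\in E(A)}\Lambda_{j}\Big)e^{A}\;.
\end{equation}
Moreover, if $t$ is a real number such that $g+th$ is positive definite, and $v=\sum_{A}v_{A}e^{A}$, then
\begin{equation}\label{change}
|v|_{g+th}^{2}\,dV_{g+th}=\sum_{A}|v_{A}|^{2}\,\frac{\prod_{j\in E(A)}(1+t\Lambda_{j})}{\prod_{j\in F(A)}(1+t\Lambda_{j})}\;dV_{g}\;.
\end{equation}
Comparing the two formulas shows that the derivative of \eqref{change} at $t=0$ equals $-\frac{1}{2}\langle M_{g}(h)v,v\rangle\,dV_{g}$.

The following is the inequality of Akizuki and Nakano (\cite{AkizukiNakano54}), written for $d$ in place of $\dbar$. We derive it from Witten's formula (\cite{Witten82}).

\begin{lemma}\label{basic}
Let $g$ be a complete K\"{a}hler metric on $X$, and assume that $h_{\varphi}$ is bounded with respect to $g$. Then, in every degree,
\begin{equation}\label{AN}
\left(M_{g}(h_{\varphi})v,v\right)\leq\|dv\|^{2}+\|d^{*}v\|^{2}\;,\qquad v\in\dom(d)\cap\dom(d^{*})\;.
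\end{equation}
\end{lemma}

\begin{proof}
By density, we may take $v$ smooth with compact support. Let $\Delta$ be the unweighted Hodge Laplacian. For a real function $W$, let $\Delta_{W}$ be the Laplacian of the operator $d+dW\wedge$ in the unweighted norm. It is nonnegative, and Witten's formula says that
\[
\Delta_{W}=\Delta+|dW|^{2}+M_{g}(\nabla^{2}W)\;.
\]
Let $J$ act on forms by pull back. This is a pointwise isometry, and $J^{-1}M_{g}(S)J=M_{g}(S^{J})$. Because $g$ is K\"{a}hler, $\Delta$ preserves bidegrees, and so commutes with $J$. Hence
\[
\Delta_{W}-J^{-1}\Delta_{-W}J=M_{g}\left(\nabla^{2}W+(\nabla^{2}W)^{J}\right).
\]
Take $W=\varphi/2$. By \eqref{levi}, the right-hand side is then $M_{g}(h_{\varphi})$, so that $\Delta_{W}\geq M_{g}(h_{\varphi})$. Testing this on $e^{-W}v$ gives \eqref{AN}.
\end{proof}

\section{Estimates along a ray of K\"{a}hler metrics}\label{ray}

Let $g$ be a K\"{a}hler metric on $X$, not necessarily complete. Let $\varphi$ be a smooth real function whose Levi form $h=h_{\varphi}$ satisfies
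\begin{equation}\label{hyp}
h\geq g\;,\qquad h\;\text{is a complete metric}\;.
\end{equation}
For $t\geq 0$, set $g_{t}=g+th$, and denote by $\|\cdot\|_{t}$ the norm defined by $g_{t}$ and the fixed weight $e^{-\varphi}$. When $t>0$, $g_{t}$ is a complete K\"{a}hler metric. For $0<t'\leq t$ we have $(t'/t)g_{t}\leq g_{t'}\leq g_{t}$, so that \eqref{change} gives
\begin{equation}\label{equiv}
(t'/t)^{n}\|v\|_{t}^{2}\leq\|v\|_{t'}^{2}\leq(t/t')^{n}\|v\|_{t}^{2}\;.
\end{equation}
Thus the $L^{2}$--spaces and the operator $d$ are the same for all $t>0$. The adjoint depends on $t$, and we denote it by $d_{t}^{*}$. From now on, $n<k\leq 2n$, and $s$ is given by \eqref{s}.

\begin{proposition}\label{deform}
Assume \eqref{hyp}. Let $u$ be a closed $k$--form such that $\int_{0}^{1}\|u\|_{t}^{2}\,dt<\infty$. Then there is a $(k-1)$--form $v$ with $dv=u$ and
\begin{equation}\label{rayestimate}
\|v\|_{0}^{2}\leq\inf_{T\geq 2s+1}\Big(\frac{1}{2}\int_{0}^{T}\|u\|_{t}^{2}\,dt+T\|u\|_{T}^{2}\Big)\;.
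\end{equation}
\end{proposition}

\begin{proof}
By \eqref{equiv}, $\|u\|_{t}$ is finite and continuous for $t>0$. Write $M_{t}=M_{g_{t}}(h)$. Since $h\geq g$, the eigenvalues of $h$ with respect to $g_{t}$ lie between $1/(1+t)$ and $1/t$. In particular, Lemma \ref{basic} applies to $g_{t}$ for every $t>0$.

We first solve the equation at the far end of the ray. Let $T\geq 2s+1$. By \eqref{count} and \eqref{diagonal}, the eigenvalues of $M_{T}$ on $k$--forms are at least
\[
2\Big(\frac{|E(A)|+1}{1+T}-\frac{|E(A)|}{T}\Big)=\frac{2\,(T-|E(A)|)}{T(1+T)}\geq\frac{1}{T}\;.
\]
So $\|w\|_{T}^{2}\leq T\left(\|dw\|_{T}^{2}+\|d_{T}^{*}w\|_{T}^{2}\right)$ for $k$--forms $w\in\dom(d)\cap\dom(d_{T}^{*})$. For $w\in\dom(d_{T}^{*})$, apply this to the orthogonal projection $w'$ of $w$ onto $\ker(d)$. Since $d_{T}^{*}w'=d_{T}^{*}w$, we get $|(u,w)_{T}|^{2}=|(u,w')_{T}|^{2}\leq T\|u\|_{T}^{2}\|d_{T}^{*}w\|_{T}^{2}$. The Riesz representation theorem now yields a primitive of $u$ whose squared norm is at most $T\|u\|_{T}^{2}$. In other words, if we set
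\[
m(t)=\min\left\{\|v\|_{t}^{2}\;:\;dv=u\right\},\qquad t>0\;,
\]
then
\begin{equation}\label{farend}
m(T)\leq T\|u\|_{T}^{2}\;.
\end{equation}
By \eqref{equiv}, $m$ is finite and locally bounded on $(0,\infty)$.

Let $v_{t}$ be the minimizer. It is orthogonal to $\ker(d)$, hence to the range of $d$, with respect to $(\cdot,\cdot)_{t}$. Therefore $v_{t}\in\dom(d_{t}^{*})$ and $d_{t}^{*}v_{t}=0$. Lemma \ref{basic}, this time in degree $k-1$, gives
\begin{equation}\label{key}
(M_{t}v_{t},v_{t})_{t}\leq\|u\|_{t}^{2}\;.
\end{equation}
Fix $a\in(0,T)$. Let $a\leq t\leq T$ and $0<\epsilon\leq a/2$. We have $g_{t-\epsilon}=g_{t}-\epsilon h$, and the eigenvalues of $h$ with respect to $g_{t}$ are at most $1/a$. Apply \eqref{change} with $g_{t}$ in the role of $g$, expand to second order in $\epsilon$, and use \eqref{diagonal}. The result is
\[
\|v_{t}\|_{t-\epsilon}^{2}\leq\|v_{t}\|_{t}^{2}+\frac{\epsilon}{2}(M_{t}v_{t},v_{t})_{t}+C\epsilon^{2}\|v_{t}\|_{t}^{2}\;,
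\]
where $C$ depends only on $n$ and $a$. As $v_{t}$ competes in the definition of $m(t-\epsilon)$, \eqref{key} implies
\[
m(t-\epsilon)\leq m(t)+\frac{\epsilon}{2}\|u\|_{t}^{2}+C\epsilon^{2}m(t)\;.
\]
Sum over a partition of $[a,T]$ into intervals of length $\epsilon$, and let $\epsilon\rightarrow 0$. With \eqref{farend}, we obtain
\begin{equation}\label{ma}
\|v_{a}\|_{a}^{2}=m(a)\leq\frac{1}{2}\int_{a}^{T}\|u\|_{t}^{2}\,dt+T\|u\|_{T}^{2}\;.
\end{equation}

So for $a<1$, $\|v_{a}\|_{a}^{2}$ is bounded by the right-hand side of \eqref{rayestimate}. As $a\rightarrow 0$, $g_{a}\rightarrow g$ uniformly on compact sets. A subsequence of the $v_{a}$ therefore converges weakly in $L^{2}_{loc}$ to a form $v$ with $dv=u$. For every compact set $K$, $\int_{K}|v|_{g}^{2}e^{-\varphi}dV_{g}\leq\liminf\|v_{a}\|_{a}^{2}$ along this subsequence. Exhausting $X$ gives \eqref{rayestimate}.
\end{proof}

The right-hand side of \eqref{rayestimate} involves only $u$, and it can be estimated pointwise.

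\begin{theorem}\label{kaehler}
Let $(X,g)$ be a K\"{a}hler manifold of dimension $n$, and let $\varphi$ satisfy \eqref{hyp}. Denote by $\Lambda_{1}\geq\dots\geq\Lambda_{n}\geq 1$ the eigenvalues of $h_{\varphi}$ with respect to $g$. Let $n<k\leq 2n$ and $s=\lfloor n-k/2\rfloor$. Then for every closed $k$--form $u$ there is a $(k-1)$--form $v$ with $dv=u$ and
\begin{equation}\label{weighted}
\int_{X}|v|_{g}^{2}\,e^{-\varphi}dV_{g}\leq C\int_{X}\Lambda_{1}\cdots\Lambda_{s}\,|u|_{g}^{2}\,e^{-\varphi}dV_{g}\;,
\end{equation}
provided the right-hand side is finite. One may take $C=\frac{1}{2(k-n-1)}$ when $k\geq n+2$, and $C=1+\frac{1}{2}\log(n+1)$ when $k=n+1$.
\end{theorem}

\begin{proof}
Because $\Lambda_{j}\geq 1$, we have $1+t\leq 1+t\Lambda_{j}\leq(1+t)\Lambda_{j}$. By \eqref{count}, the quotient in \eqref{change} is thus at most $(1+t)^{n-k}\Lambda_{1}\cdots\Lambda_{s}$. So $\|u\|_{t}^{2}$ is at most $(1+t)^{n-k}$ times the integral on the right-hand side of \eqref{weighted}. In \eqref{rayestimate}, let $T\rightarrow\infty$ if $k\geq n+2$, and take $T=n\geq 2s+1$ if $k=n+1$.
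\end{proof}

To use Theorem \ref{kaehler} on a domain, we need a smooth substitute for $-\log\delta$ that is still plurisubharmonic, and whose derivatives are bounded independently of the domain. We mollify with a variable radius. The radius is treated as an extra complex variable, in the manner of Kiselman (\cite{Kiselman78}), and it is determined implicitly, as for the regularized distance in \cite{Lieberman85}.

\begin{lemma}\label{distance}
Let $\Omega$ be a bounded pseudoconvex domain in $\C^{n}$. There is a smooth plurisubharmonic function $\psi$ on $\Omega$ such that
\[
1<\psi+\log\delta<3\;,\qquad|\nabla\psi|\leq C_{n}\delta^{-1}\;,\qquad|\nabla^{2}\psi|\leq C_{n}\delta^{-2}\;.
\]
\end{lemma}

\begin{proof}
The function $f=-\log\delta$ is continuous and plurisubharmonic. Let $\kappa\geq 0$ be smooth, radial, supported in the unit ball, and of integral one. For $z\in\Omega$ and $\tau\in\C$ with $|e^{\tau}|<\delta(z)/2$, set
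\[
U(z,\tau)=\re\tau+\int f(z+e^{\tau}y)\,\kappa(y)\,dV(y)\;.
\]
$U$ is plurisubharmonic in $(z,\tau)$. It depends on $\tau$ only through $\rho=\re\tau$, and writing the integral as a convolution shows that it is smooth. Radial means of a subharmonic function do not decrease with the radius, so $U_{\rho}\geq 1$. On the ball of radius $\delta(z)/2$ about $z$, $|f-f(z)|\leq\log 2$. Hence $|U-\rho+\log\delta(z)|\leq\log 2$. It follows that $U<-2$ at $\rho=\log\delta(z)-3$, and $U>-2$ at $\rho=\log\delta(z)-1$. The equation
\begin{equation}\label{implicit}
U(z,-\psi(z))=-2
\end{equation}
therefore defines a smooth function $\psi$ with $1<\psi+\log\delta<3$.

To estimate derivatives of $U$ at $(z_{0},-\psi(z_{0}))$, subtract the constant $f(z_{0})$ from $f$ and differentiate the mollifier. Its radius is comparable to $\delta(z_{0})$. This gives $|\partial_{z}^{\alpha}\partial_{\rho}^{b}U|\leq C_{n}\delta(z_{0})^{-|\alpha|}$ for all real derivatives with $1\leq|\alpha|+b\leq 2$. Differentiating \eqref{implicit} twice and using $U_{\rho}\geq 1$ yields the bounds on $\nabla\psi$ and $\nabla^{2}\psi$.

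Finally, fix $z_{0}\in\Omega$ and $b\in\C^{n}$. For small $\zeta\in\C$, write $\psi(z_{0}+\zeta b)=\psi(z_{0})+\re(c\zeta)+r(\zeta)$, with $r(\zeta)=\mathcal{O}(|\zeta|^{2})$. By \eqref{implicit},
\[
U\left(z_{0}+\zeta b,\,-\psi(z_{0})-c\zeta\right)=-2+U_{\rho}(z_{0},-\psi(z_{0}))\,r(\zeta)+\mathcal{O}(|\zeta|^{3})\;.
\]
The left-hand side is subharmonic in $\zeta$. So $r_{\zeta\overline{\zeta}}(0)\geq 0$, and $\psi$ is plurisubharmonic.
\end{proof}

We can now prove our main estimate. In the rest of the paper, $\|\cdot\|$ is the unweighted Euclidean $L^{2}$--norm.

\begin{theorem}\label{domains}
Let $\Omega$ be a bounded pseudoconvex domain in $\C^{n}$ of diameter $D$. Let $n<k\leq 2n$, $s=\lfloor n-k/2\rfloor$, and $\sigma\geq 0$. For every closed $k$--form $u$ with $\delta^{\sigma-s}u\in L^{2}(\Omega)$, there is a $(k-1)$--form $v$ with $dv=u$ and
\[
\|\delta^{\sigma}v\|\leq C\,D^{s+1}\,\|\delta^{\sigma-s}u\|\;,
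\]
where $C$ depends only on $n$ and $\sigma$. In particular, every closed $k$--form $u\in L^{2}(\Omega)$ has a primitive with $\|\delta^{s}v\|\leq C_{n}D^{s+1}\|u\|$.
\end{theorem}

\begin{proof}
After a translation and a dilation, $0\in\Omega$ and $D=1$. Let $\Psi=\psi+2$, with $\psi$ from Lemma \ref{distance}; then $\Psi>3$. The Levi form of $\Psi$ need not be complete, but a bounded correction takes care of this. Let $p(x)=x+1/\log x$. For $x\geq 3$,
\[
0<p'(x)<1\;,\qquad\frac{1}{(x\log x)^{2}}\leq p''(x)\leq 1\;.
\]
Assume first that $\sigma>0$, and set
\[
\varphi=\tfrac{1}{2}|z|^{2}+2\sigma\,p(\Psi)\;.
\]
Let $g$ be the Euclidean metric. By \eqref{levi} and Lemma \ref{distance},
\[
g+\sigma\,(d\log\log\Psi)^{2}\;\leq\;h_{\varphi}\;\leq\;C_{n}(1+\sigma)\,\delta^{-2}g\;.
\]
Since $\log\log\Psi$ is an exhaustion function, $h_{\varphi}$ is complete. So \eqref{hyp} holds, and $\Lambda_{1}\cdots\Lambda_{s}\leq\left(C_{n}(1+\sigma)\right)^{s}\delta^{-2s}$. Also, $0<p(\Psi)+\log\delta<6$, whence
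\[
e^{-1-12\sigma}\,\delta^{2\sigma}\leq e^{-\varphi}\leq\delta^{2\sigma}\;.
\]
Theorem \ref{kaehler} now gives the assertion, with a constant that stays bounded as $\sigma\rightarrow 0$.

If $\sigma=0$, apply this with exponents $\sigma'\in(0,1]$. Because $\delta\leq 1$, we obtain primitives $v_{\sigma'}$ with $\|\delta^{\sigma'}v_{\sigma'}\|\leq C_{n}\|\delta^{-s}u\|$. A weak limit in $L^{2}_{loc}$, as $\sigma'\rightarrow 0$, is the desired primitive.
\end{proof}

\section{Sharpness of the estimates}\label{collapse}

Collapsing the fibers of a fibration produces small eigenvalues on forms whenever the Leray spectral sequence has a nonzero higher differential (\cite{ColboisCourtois90, MazzeoMelrose90}). We use this mechanism, but not the theory; the relevant forms can be written down. The fibers will have complex dimension $s$. The closed form will have top degree in the base variables and live on one component of the fibers. It will be detected by a test form whose differential involves at most $s$ of the $2s$ real fiber directions.

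Let $l,s\geq 1$. Let $\mathcal{A}=\{0.9<|y|<1.1\}\subset\C$, and
\[
\mathcal{W}=\{w\in\C^{l}\;:\;|\im w_{1}|<1,\;|w_{i}|<1\;\text{for}\;2\leq i\leq l\}\;.
\]
With a large constant $R$, to be fixed below, set
\[
P_{w}(y)=R\left(y\sin w_{1}+w_{2}y^{2}+\dots+w_{l}y^{l}\right),
\]
\[
G=\left\{(w,x,y)\in\mathcal{W}\times\C^{s}\times\C^{s}\;:\;y_{j}\in\mathcal{A},\;\;x_{j}-P_{w}(y_{j})\in\mathcal{A},\;\;1\leq j\leq s\right\}.
\]
Put $\eta_{j}=x_{j}-P_{w}(y_{j})$. The coordinates $(w,\eta,y)$ identify $G$ with $\mathcal{W}\times\mathcal{A}^{2s}$. Note that $G$ is invariant under $w_{1}\mapsto w_{1}+2\pi$, and that all coordinates other than $w_{1}$ are bounded on $G$.

\begin{lemma}\label{model}
If $R$ is large enough, there are smooth forms $u_{0}$, $v_{0}$, and $\theta_{0}$ on $G$, of degrees $2l+2s$, $2l+2s-1$, and $2s$, with the following properties. They have bounded coefficients, they vanish where $|\re w_{1}|\geq 1$, and

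(i) $dv_{0}=u_{0}$;

(ii) $\theta_{0}$ has compact support in $G$, and $\int_{G}u_{0}\wedge\theta_{0}\neq 0$;

(iii) in the coordinates $(w,x,y)$, each term of $d\theta_{0}$ contains at most $s$ of the differentials $dy_{j}$, $d\overline{y_{j}}$.
\end{lemma}

\begin{proof}
We begin with $\theta_{0}$. Let $B$ be the unit ball in $\C^{l}$, and fix distinct numbers $r_{0},\hdots,r_{l}$ in $(0.95,1.05)$. For the moment, $x$ and $y$ are scalar variables. Consider the open sets
\[
O_{i}=\left\{(w,x)\in B\times\C\;:\;|w|>1/8,\;\;|x-P_{w}(y)|>2\;\text{whenever}\;|y|=r_{i}\right\},
\]
$0\leq i\leq l$. Suppose that $|w|>1/8$, and that $(w,x)\in B\times\C$ lies in none of them. Then the polynomial $x-P_{w}$, of degree at most $l$, is bounded by $2$ at $l+1$ points whose moduli are $r_{0},\hdots,r_{l}$. By Lagrange interpolation, its coefficients are bounded by a constant independent of $R$, $w$, and $x$. But $|\sin w_{1}|\geq|w_{1}|/2$ on $B$, so the coefficient vector of $P_{w}$ has length at least $R/16$. This is impossible when $R$ is large. For such $R$, the $O_{i}$ and $O_{*}=\{|w|<1/4\}\times\C$ cover $B\times\C$. Let $\gamma_{0},\hdots,\gamma_{l},\gamma_{*}$ be a smooth partition of unity subordinate to this cover.

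Choose a smooth function $\chi$ on $\mathbb{R}$ with $\chi=0$ on $(-\infty,0.95]$ and $\chi=1$ on $[1.05,\infty)$. On the set where $w\in B$, $y\in\mathcal{A}$, and $x-P_{w}(y)\in\mathcal{A}$, define
\[
f(w,x,y)=\gamma_{*}(w,x)\,\chi(|y|)+\sum_{i=0}^{l}\gamma_{i}(w,x)\,\mathbf{1}_{\{|y|>r_{i}\}}\;.
\]
Over $O_{i}$, this set does not meet $\{|y|=r_{i}\}$, so $f$ is smooth. It equals $0$ for $|y|\leq 0.95$ and $1$ for $|y|\geq 1.05$. For $|w|<1/8$ it equals $\chi(|y|)$, and for $|w|>1/4$ it is locally independent of $y$. Let $\beta\in C_{0}^{\infty}(B)$ equal $1$ on $\{|w|\leq 1/2\}$, and set
\[
\theta_{0}=\beta(w)\bigwedge_{j=1}^{s}\Big(df(w,x_{j},y_{j})\wedge d\chi(|\eta_{j}|)\Big)\;.
\]
On the support of $\theta_{0}$, all $|y_{j}|$ and $|\eta_{j}|$ lie in $[0.95,1.05]$, so this support is compact in $G$. The form $d\theta_{0}$ is obtained by replacing $\beta$ with $d\beta$. On the support of $d\beta$, only the $s$ factors $d\chi(|\eta_{j}|)$ involve differentials of $y$. This proves (iii).

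Next we define $u_{0}$. Let $w^{0}=(\arcsin(1/R),0,\hdots,0)$, so that $P_{w^{0}}(y)=y$; we may assume $|w^{0}|<1/8$. Let $x^{0}=(\sqrt{2},\hdots,\sqrt{2})$. There is no real $y$ with both $y$ and $\sqrt{2}-y$ in $\overline{\mathcal{A}}$. Hence $(w^{0},x^{0})$ has a neighborhood $N\subset\{|w|<1/8\}$ over which $G$ contains no point where one of the $y_{j}$ is real. Let $b\in C_{0}^{\infty}(N)$ be nonnegative and not identically zero, and let $\omega$ be the Euclidean volume form in the variables $(w,x)$. Set
\[
u_{0}=b(w,x)\,\omega\quad\text{where all}\;\im y_{j}>0\;,\qquad u_{0}=0\quad\text{elsewhere on}\;G\;.
\]
This form is smooth and closed. Only the $y$--differentials in $\theta_{0}$ contribute to $u_{0}\wedge\theta_{0}$. Therefore
\[
\int_{G}u_{0}\wedge\theta_{0}=\int_{N}b(w,x)\prod_{j=1}^{s}I(w,x_{j})\;\omega\;,
\]
where
\[
I(w,x)=\int_{\im y>0}d_{y}\chi(|y|)\wedge d_{y}\chi(|x-P_{w}(y)|)\;.
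\]
The map $y\mapsto(|y|,|\sqrt{2}-y|)$ is a diffeomorphism from the upper half plane onto the region $\{(a_{1},a_{2}):|a_{1}-a_{2}|<\sqrt{2}<a_{1}+a_{2}\}$, which contains $[0.95,1.05]^{2}$. Thus $I(w^{0},\sqrt{2})=\pm 1$. Since $I$ is continuous, (ii) holds if $N$ is small enough.

Finally, use the product coordinates $(w,\eta,y)$, and let $Y$ be the coordinate field in the direction of $\im w_{1}$. Define $v_{0}$ by integrating the contraction $\iota_{Y}u_{0}$, coefficientwise, along the lines of $Y$, starting from $\im w_{1}=-1$. Because $u_{0}$ is closed and vanishes for $|w_{1}|\geq 1/8$, Cartan's formula gives $dv_{0}=u_{0}$. The form $v_{0}$ has bounded coefficients and vanishes for $|\re w_{1}|\geq 1/8$.
\end{proof}

We now collapse the variables $y$, more and more strongly as $\re w_{1}\rightarrow\infty$.

\begin{theorem}\label{sharp}
Let $n<k\leq 2n-2$ and $s=\lfloor n-k/2\rfloor$. There is a bounded pseudoconvex domain $\Omega\subset\C^{n}$, biholomorphic to a product of discs and annuli, and a smooth closed $k$--form $u\in L^{2}(\Omega)$, such that

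(i) $u$ lies in the closure of the range of $d:L^{2}_{k-1}(\Omega)\rightarrow L^{2}_{k}(\Omega)$;

(ii) if $\sigma<s$, there is no form $v$ with $dv=u$ and $\delta^{\sigma}v\in L^{2}(\Omega)$.
\end{theorem}

For a smooth bounded domain, denote by $\mu_{k}(\Omega)$ the smallest eigenvalue of the Hodge Laplacian, with absolute boundary conditions, on exact $k$--forms. Equivalently, $1/\mu_{k}(\Omega)$ is the smallest constant $C$ such that every $u$ in the range of $d$ has a primitive with $\|v\|^{2}\leq C\|u\|^{2}$. On convex domains, $\mu_{k}$ is bounded from below in terms of the diameter in every degree (\cite{GueriniSavo04}). Theorems \ref{domains} and \ref{sharp} show what is left of this under pseudoconvexity.

\begin{corollary}\label{toptwo}
For $n<k\leq 2n$, the following three statements are equivalent:

(i) $k\geq 2n-1$.

(ii) $d:L^{2}_{k-1}(\Omega)\rightarrow L^{2}_{k}(\Omega)$ has closed range for every bounded pseudoconvex domain $\Omega\subset\C^{n}$.

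(iii) There is $c>0$ such that $\mu_{k}(\Omega)\geq c\,(\operatorname{diam}\Omega)^{-2}$ for every smooth bounded strictly pseudoconvex domain $\Omega\subset\C^{n}$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $l=k-n$. Assume first that $k$ is even. Then $G$ has dimension $l+2s=n$, and $u_{0}$ has degree $2l+2s=k$. Let $G^{+}=G\cap\{\re w_{1}>1\}$, and
\[
\Phi(w,x,y)=\left(1/w_{1},\,w_{2},\hdots,w_{l},\,x,\,e^{-w_{1}}y\right),\qquad\Omega=\Phi(G^{+})\;.
\]
$\Phi$ is holomorphic and injective, and $\Omega$ is bounded. A half strip is conformally a disc, so $\Omega$ is biholomorphic to a product of discs and annuli. In particular, it is pseudoconvex.

For $\nu\geq 1$, translate the forms of Lemma \ref{model} by $2\pi\nu$ in the $w_{1}$--direction, and transport them to $\Omega$ by $\Phi$. Call the results $u_{\nu}$, $v_{\nu}$, and $\theta_{\nu}$. They live on the pairwise disjoint sets $\Omega_{\nu}=\Phi\left(G\cap\{|\re w_{1}-2\pi\nu|<1\}\right)$. Put $\epsilon_{\nu}=e^{-2\pi\nu}$. Below, implied constants do not depend on $\nu$.

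Regard $w$, $x$, and $y$ as functions on $\Omega$. On $\Omega_{\nu}$, the Euclidean lengths of their differentials satisfy
\begin{equation}\label{lengths}
|dw_{1}|\lesssim\nu^{2}\;,\qquad|dw_{i}|+|dx_{j}|\lesssim 1\;\;(i\geq 2)\;,\qquad|dy_{j}|\lesssim\epsilon_{\nu}^{-1}+\nu^{2}\lesssim\epsilon_{\nu}^{-1}\;.
\end{equation}
The real Jacobian of $\Phi$ is $|w_{1}|^{-4}|e^{-w_{1}}|^{2s}$, so $\Omega_{\nu}$ has volume $\lesssim\epsilon_{\nu}^{2s}$. By \eqref{lengths}, $|u_{\nu}|\lesssim\nu^{4}$, and by Lemma \ref{model}(iii), $|d\theta_{\nu}|\lesssim\nu^{4}\epsilon_{\nu}^{-s}$. Hence
\begin{equation}\label{norms}
\|u_{\nu}\|\lesssim\nu^{4}\epsilon_{\nu}^{s}\;,\qquad\|d\theta_{\nu}\|\lesssim\nu^{4}\;.
\end{equation}
Moreover, the support of $\theta_{0}$ has a fixed positive distance from the boundary of $G\cap\{|\re w_{1}|<1\}$, and by \eqref{lengths}, $\Phi^{-1}$ stretches curves in $\Omega_{\nu}$ by a factor $\lesssim\epsilon_{\nu}^{-1}$. So a segment that starts in the support of $\theta_{\nu}$ and leaves $\Omega_{\nu}$ has length $\gtrsim\epsilon_{\nu}$. Thus
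\begin{equation}\label{deep}
\delta\gtrsim\epsilon_{\nu}\quad\text{on the support of}\;\theta_{\nu}\;.
\end{equation}

Now set
\[
u=\sum_{\nu\geq 1}\nu^{-6}\epsilon_{\nu}^{-s}\,u_{\nu}\;.
\]
The sum is locally finite, and by \eqref{norms} it converges in $L^{2}(\Omega)$. Each $v_{\nu}$ is in $L^{2}(\Omega)$ and $dv_{\nu}=u_{\nu}$, so (i) holds. Suppose that $dv=u$ and $\delta^{\sigma}v\in L^{2}(\Omega)$ for some $\sigma<s$. Since $\delta$ is bounded, we may assume that $\sigma\geq 0$. The number $c_{0}=|\int u_{\nu}\wedge\theta_{\nu}|$ is positive and does not depend on $\nu$. As $\theta_{\nu}$ has compact support, \eqref{norms} and \eqref{deep} give
\[
c_{0}\,\nu^{-6}\epsilon_{\nu}^{-s}=\Big|\int_{\Omega}u\wedge\theta_{\nu}\Big|=\Big|\int_{\Omega}v\wedge d\theta_{\nu}\Big|\lesssim\nu^{4}\epsilon_{\nu}^{-\sigma}\,\|\delta^{\sigma}v\|\;.
\]
This says that $e^{2\pi(s-\sigma)\nu}\lesssim\nu^{10}$, which is false for large $\nu$. So (ii) holds.

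If $k$ is odd, then $l+2s=n-1$ and $2l+2s=k-1$. We take the product of the domain just constructed with an annulus $\{\xi\in\mathcal{A}\}$. We wedge $u_{\nu}$ and $v_{\nu}$ with the closed form $d\arg\xi$, and $\theta_{\nu}$ with the closed form $d\chi(|\xi|)$. The pairing $c_{0}$ is multiplied by $2\pi$, and \eqref{norms} and \eqref{deep} remain valid. The rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{toptwo}]
If $k\geq 2n-1$, then $s=0$, and Theorem \ref{domains} with $\sigma=0$ gives (ii) and (iii). Let $k\leq 2n-2$, and take $\Omega$ and $u$ from Theorem \ref{sharp}. The form $u$ is in the closure of the range of $d$, but not in the range, so (ii) fails. Exhaust $\Omega$ by smooth strictly pseudoconvex domains. On each of them, $u$ is in the range of $d$: it has a primitive in $L^{2}_{loc}(\Omega)$, by Theorem \ref{domains}. If (iii) held, the minimal primitives on these subdomains would be bounded in $L^{2}$. A weak limit would be a primitive of $u$ in $L^{2}(\Omega)$, and there is none.
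\end{proof}

\begin{remarks}
1) Since Theorem \ref{kaehler} involves no curvature, Theorem \ref{domains} extends to submanifolds. Let $X$ be a closed complex submanifold of dimension $n$ of a bounded pseudoconvex domain $\Omega\subset\C^{N}$, with the induced metric. Restrict to $X$ the weight $\varphi$ constructed for $\Omega$. One obtains the same estimate for closed $k$--forms on $X$, $k>n$, where $\delta$ is the distance to the boundary of $\Omega$ and $s=\lfloor n-k/2\rfloor$. The constant depends on $N$ and $\sigma$, but not on $X$.

\medskip

2) The loss is also sharp for every $\sigma>s$ in Theorem \ref{domains}. In the example, $\delta\lesssim\epsilon_{\nu}$ on $\Omega_{\nu}$, because $e^{-w_{1}}y_{1}$ does not vanish on $\Omega$. So the form $\sum\nu^{-6}\epsilon_{\nu}^{-\sigma}u_{\nu}$, multiplied by $\delta^{\sigma-s}$, is in $L^{2}$. The proof of Theorem \ref{sharp} shows that it has no primitive with $\delta^{\sigma'}v\in L^{2}$ for $\sigma'<\sigma$.

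\medskip

3) In the top two degrees, the unweighted estimate also follows quickly from H\"{o}rmander's theorem. For $k=2n-1$, extend the $(n-1,n)$--component of $u$ by zero to a ball, and solve $\dbar$ there with a gain of one derivative. Subtracting the differential of this solution from $u$ leaves a $\dbar$--closed $(n,n-1)$--form in $L^{2}(\Omega)$, and on $(n,q)$--forms, $d$ and $\dbar$ agree. The main content of Theorem \ref{domains} lies in the lower degrees, where the deformation of the metric halves the loss.
\end{remarks}

\end{document}
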